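\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,algorithm}
\usepackage[noend]{algpseudocode}

\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\vA}{\mathbf{A}}\newcommand{\vB}{\mathbf{B}}\newcommand{\vC}{\mathbf{C}}
\newcommand{\vG}{\mathbf{G}}\newcommand{\vH}{\mathbf{H}}\newcommand{\vI}{\mathbf{I}}
\newcommand{\vL}{\mathbf{L}}\newcommand{\vM}{\mathbf{M}}\newcommand{\vP}{\mathbf{P}}
\newcommand{\vR}{\mathbf{R}}\newcommand{\vS}{\mathbf{S}}\newcommand{\vT}{\mathbf{T}}
\newcommand{\vU}{\mathbf{U}}\newcommand{\vW}{\mathbf{W}}\newcommand{\vX}{\mathbf{X}}
\newcommand{\vY}{\mathbf{Y}}
\newcommand{\ve}{\mathbf{e}}\newcommand{\vg}{\mathbf{g}}\newcommand{\vu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}\newcommand{\vw}{\mathbf{w}}\newcommand{\vz}{\mathbf{z}}
\newcommand{\cA}{\mathcal{A}}\newcommand{\cH}{\mathcal{H}}\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}\newcommand{\cM}{\mathcal{M}}\newcommand{\cO}{\mathcal{O}}
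\newcommand{\cP}{\mathcal{P}}
\newcommand{\kry}{\mathcal{K}}\newcommand{\K}{\mathsf{K}}\newcommand{\tO}{\tilde{O}}
\DeclareMathOperator{\size}{size}
\DeclareMathOperator{\rank}{rank}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\begin{document}
\title{\textbf{Toeplitz-like matrices are Krylov efficient}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A matrix $\vM\in\F^{N\times N}$ is \emph{Krylov efficient} if its Krylov matrices $[\vu,\vM\vu,\dots,\vM^{N-1}\vu]$ can be multiplied by a vector in a near-linear number of operations after pre-processing. This property decides which matrices can serve as displacement operators, and it gives fast algorithms for functions of $\vM$ and for its eigenvector transform. De Sa, Gu, Puttagunta, R\'e and Rudra proved it for quasiseparable matrices. For Toeplitz matrices, the techniques available so far stop at $N^{3/2}$ operations.

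We prove that Krylov efficiency is inherited through low displacement rank. If $\vX$ is nonderogatory and $\vX\vY-\vY\vX$ has rank $r$, then the Krylov matrices of $\vY$ have linear circuits that exceed the size needed for those of $\vX$ by only $r^2N^{1+o(1)}$ gates. The result is exact, holds over every field, and needs no genericity assumption. It has two main consequences.
\begin{enumerate}
\item Every Toeplitz, Hankel and Toeplitz-plus-Hankel matrix is Krylov efficient. If its eigenvalues are distinct, then all its functions and its eigenvector transform have circuits of size $N^{1+o(1)}$.
\item Matrices of low displacement rank with respect to such operators admit multiplication and linear solving in $N^{1+o(1)}$ operations. The construction can be iterated at additive cost.
\end{enumerate}
The pre-processing that builds our circuits takes polynomial time, not near-linear time.
\end{abstract}

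\section{Introduction}

The cost of multiplying a fixed matrix $\vA\in\F^{N\times N}$ by a vector is measured by $\size(\vA)$, the number of gates in its smallest linear circuit. For most matrices this is quadratic in $N$. A long line of work looks for classes of dense matrices in which both $\vA$ and $\vA^{-1}$ have near-linear size. Its main tool is the \emph{displacement rank} of Kailath, Kung and Morf~\cite{KKM}, which is the rank of $\vL\vA-\vA\vR$ for a pair of operators $\vL,\vR$. Progress has come from allowing more operators: shift and diagonal matrices, then Jordan forms~\cite{OS}, block companion matrices~\cite{BJMS}, and quasiseparable matrices~\cite{DGPRR}.

De Sa, Gu, Puttagunta, R\'e and Rudra~\cite{DGPRR} asked for the most general class of this kind, and they isolated what an operator has to provide. Let $\kry(\vM,\vu)$ be the Krylov matrix with columns $\vu,\vM\vu,\dots,\vM^{N-1}\vu$. They call $\vM$ \emph{Krylov efficient} if these matrices admit fast multiplication. All the operators listed above are sparse or rank-structured. The dense matrices that the framework produces, beginning with Toeplitz matrices, were not known to be Krylov efficient. This leaves the following question.
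\begin{quote}
\emph{Is a matrix of low displacement rank Krylov efficient? In other words, can it serve as a displacement operator in its turn?}
\end{quote}
The difficulty is that displacement structure does not survive powering. A generic Toeplitz matrix $\vT$ has off-diagonal blocks of full rank, and the displacement rank of $\vT^k$ grows linearly with $k$. In our main result,
\begin{quote}
\emph{we answer the question positively when the displacement is taken with respect to one nonderogatory Krylov efficient operator on both sides.}
\end{quote}
Table~\ref{tab:res} compares the resulting bounds with earlier ones. We write $\cM(N)$ for the cost of multiplying polynomials of degree $N$, and $\omega$ for a feasible matrix multiplication exponent.

\begin{table}[ht]
\centering
\begin{tabular}{|l|l|l|}
\hline
Class of $\vM$ & Earlier techniques & This paper\\
\hline
$O(1)$-quasiseparable & $\tO(N)$ \cite{DGPRR} & \\
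Generic polynomial in a companion matrix & $\tO(N)$ \cite{NRS} & \\
Generic Toeplitz & $\tO(N^{3/2})$ & $O(\cM(N)\log N)$\\
Arbitrary Toeplitz, Hankel, or their sum & $\tO(N^{(\omega+1)/2})$ & $N^{1+o(1)}$\\
\hline
\end{tabular}
\caption{Circuit size of the Krylov matrices of $\vM$. Appendix~\ref{sec:related} explains the two uncited entries.}
\label{tab:res}
\end{table}

\paragraph{Krylov efficiency.} Define
\[
\K(\vM)=\max_{\vu\in\F^N}\ \max\{\size\kry(\vM,\vu),\ \size\kry(\vM^T,\vu)\}.
\]
Recall that a matrix is \emph{nonderogatory} if it has a cyclic vector. Examples are the shift matrix, companion matrices, unreduced tridiagonal matrices, and all matrices with distinct eigenvalues.

\begin{thm}\label{thm:main}
Let $\F$ be any field and $r\ge1$. Let $\vX,\vY\in\F^{N\times N}$, with $\vX$ nonderogatory and $\rank(\vX\vY-\vY\vX)\le r$. Then
\[
\K(\vY)\ \le\ \K(\vX)+r^2N\cdot 2^{O(\sqrt{\log N\log\log N})}.
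\]
\end{thm}

Nothing else is assumed about $\vY$. Some hypothesis on $\vX$ is needed, since every matrix commutes with the identity.

\paragraph{Functions of Toeplitz matrices.} Circulant matrices are diagonalized by the Fourier transform, and Jacobi matrices by orthogonal polynomial transforms~\cite{DHR}. Both transforms are fast. We show that this persists for general Toeplitz matrices, whose eigenvectors have no closed form.

\begin{thm}\label{thm:toeplitz}
Let $\vT\in\F^{N\times N}$ be a Toeplitz matrix, a Hankel matrix, or a sum of the two.
\begin{enumerate}
\item $\K(\vT)\le N^{1+o(1)}$.
\item If $\vT$ has $k$ invariant factors, then $\size f(\vT)\le kN^{1+o(1)}$ for every polynomial $f$.
\item If $\vT$ has $N$ distinct eigenvalues in $\F$, then its eigenvector matrix and the inverse of that matrix have size $N^{1+o(1)}$.
\end{enumerate}
For a generic Toeplitz matrix, $N^{1+o(1)}$ can be replaced by $O(\cM(N)\log N)$ throughout.
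\end{thm}

The generic bound is the same as the classical bound for Vandermonde matrices and orthogonal polynomial transforms.

\paragraph{Displacement rank.} Theorem~\ref{thm:main} supplies new operators, and the new operators can be fed back into it. Fix $t\ge1$. Say that a matrix has \emph{level $0$} if it is $O(1)$-quasiseparable. Say that it has \emph{level $\ell+1$} if its commutator with some nonderogatory matrix of level $\ell$ has rank at most $t$. For $t=2$, Toeplitz matrices have level $1$.

\begin{thm}\label{thm:dr}
Let $\vL,\vR$ have level at most $\ell$. Suppose that they have no common eigenvalue, or that both are nonderogatory. If $\rank(\vL\vA-\vA\vR)\le r$ with $r\ge1$, then $\vA$ has size at most $r(\ell+1)t^2N^{1+o(1)}$, and so does $\vA^{-1}$ if it exists.
\end{thm}

The operators of~\cite{DGPRR} with constant quasiseparable rank form level $0$.

\paragraph{What we do not prove.} Our theorems bound the cost per vector after pre-processing. The pre-processing takes a polynomial number of operations (Section~\ref{sec:pre}), whereas that of~\cite{DGPRR} is near-linear. We also do not settle Krylov efficiency for matrices whose two displacement operators differ, such as Vandermonde matrices. Finally, we work in exact arithmetic and make no claim about numerical stability.

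\paragraph{Paper organization.} Section~\ref{sec:overview} gives an overview of the proof. Section~\ref{sec:prelim} sets up the problem and proves the identity on which the algorithms rest. Section~\ref{sec:core} gives the algorithm in a simplified setting that covers generic Toeplitz matrices. Section~\ref{sec:general} removes the simplification and proves Theorem~\ref{thm:main}. Sections~\ref{sec:dr} and~\ref{sec:other} prove Theorems~\ref{thm:dr} and~\ref{thm:toeplitz}. Appendix~\ref{sec:related} discusses related work and lists the known results that we use.

\section{Technical Overview}\label{sec:overview}

Multiplying by $\kry(\vY,\vu)$ means computing $f(\vY)\vu$ from the coefficients of $f$. Our goal is to rewrite this vector as $p(\vX)\ve$, where $\ve$ is cyclic for $\vX$. In between, we represent it by expressions $\sum F_{ij}\vX^i\vY^j\vg$. Here $\vg$ is a fixed \emph{generator}, and $(i,j)$ ranges over an $a\times b$ box of area about $N$. We call $b$ the \emph{thickness} of the box.

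\paragraph{Reshaping.} Each step halves the thickness and doubles the other side. When $\vX$ and $\vY$ commute and are generic, this is the reshaping technique of Neiger, Rosenkilde and Solomatov~\cite{NRS}. One precomputes an expression for a large power of $\vY$ in a thinner box and substitutes it by a polynomial multiplication.

Without commutation, the substitution creates an error term each time $\vY$ moves past a power of $\vX$. Our first observation is that all these errors can be stored as the coefficients of \emph{negative} powers of $y$ in a single Laurent polynomial. The substitution is then one multiplication followed by a truncation (Lemma~\ref{lmm:structure}).

\paragraph{Hidden vectors.} Reshaping needs a few generators whose boxes span $\F^N$, and these may not exist. For example, if $\vY=\vX^d$, then one box spans at most $a+db$ dimensions. We show that $O(r\log N)$ generators always span $\F^N$ up to vectors that are \emph{hidden} from the commutator (Lemma~\ref{lmm:split}). On a hidden vector, $\vX$ and $\vY$ commute throughout the box. Since the box has more monomials than the space has dimensions, such a vector is annihilated by a polynomial $R(x,y)$ that is much smaller than the box.

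\paragraph{Curves.} It remains to reduce a polynomial modulo $R$ to one of small thickness. Division with remainder is too expensive, because $R$ need not be monic in $y$ and the $x$-degree of the remainder can be huge. Instead we group the components of the curve $R=0$ by the ratio of their two degrees. On each group we find two multipliers that cancel the poles of $y$, and we compute the products by evaluation and interpolation (Lemma~\ref{lmm:curve}). This creates polylogarithmically many new generators, but it divides the thickness by a large factor $\lambda$. It can therefore happen only $\log_\lambda N$ times in succession.

\section{Problem Definition}\label{sec:prelim}

\subsection{Notation}

Indices start from $0$. The shift matrix $\vS$ has ones on its first subdiagonal. A gate of a linear circuit computes a linear combination of two earlier values, with fixed coefficients. The notation $\tO$ hides polylogarithmic factors. A matrix is also viewed as the list of its columns.

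Let $\cP(a,b)$ be the space of $F\in\F[x,y]$ with $\deg_xF<a$ and $\deg_yF<b$. We write $F=\sum_{i,j}F_{ij}x^iy^j=\sum_jF_j(x)y^j$. The \emph{bidegree} of $F$ is $(\deg_xF,\deg_yF)$, and bidegrees are compared coordinatewise. A nonzero polynomial is \emph{primitive} if each of its irreducible factors involves $y$.

\subsection{Our Problem}

Fix $\vX,\vY$ as in Theorem~\ref{thm:main}. Put $V=\F^N$, let $n$ be the least power of two that is at least $N$, and write
\[
\vX\vY-\vY\vX=\vU\vW^T.
\]
By adding two columns to each factor, we may assume that $\vU$ contains a cyclic vector $\ve$ for $\vX$ and that $\vW$ contains a cyclic vector $\vw$ for $\vX^T$. From now on $r$ is the number of columns. The \emph{transposed pair} $(\vX^T,\vY^T)$ satisfies the same assumptions, with $(-\vW,\vU)$ in place of $(\vU,\vW)$. We will prove the following.

\begin{thm}\label{thm:basis}
For every $\vu\in V$, the matrix $\kry(\vX,\ve)^{-1}\kry(\vY,\vu)$ has size at most $r^2N\cdot2^{O(\sqrt{\log N\log\log N})}$.
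\end{thm}

Theorem~\ref{thm:main} follows by multiplying by $\kry(\vX,\ve)$ and doing the same for the transposed pair.

For $F\in\F[x,y]$ and $\vg\in V$, define
\[
F\cdot\vg=\sum_{i,j}F_{ij}\vX^i\vY^j\vg.
\]
For a list $\vG=(\vg_1,\dots,\vg_k)$ and a tuple $\vec F=(F^{1},\dots,F^{k})$, put $\vec F\cdot\vG=\sum_lF^{l}\cdot\vg_l$. Let $V_{a,b}(\vG)$ be the space of these vectors for $\vec F\in\cP(a,b)^k$. We always have $\vX(F\cdot\vg)=(xF)\cdot\vg$. For $\vY$, telescoping $\vX^i\vY-\vY\vX^i$ gives
\begin{equation}\label{eq:comm}
(yF)\cdot\vg-\vY(F\cdot\vg)=\sum_{i,j}F_{ij}\sum_{l<i}\vX^l\,\vU\vW^T\vX^{i-1-l}\vY^j\vg .
\end{equation}
In particular, the right side lies in $V_{a,1}(\vU)$ when $\deg_xF<a$.

\begin{lmm}\label{lmm:words}
Let $\mathbf Z$ be a product of $i$ copies of $\vX$ and $j$ copies of $\vY$, in any order. Then $\mathbf Z\vg\in\vX^i\vY^j\vg+V_{i,j}(\vU)$ for every $\vg$. If $\vG$ contains $\vU$, then $V_{a,b}(\vG)$ is also the span of the columns of $\vY^j\vX^i\vG$ for $i<a$ and $j<b$.
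\end{lmm}
\begin{proof}
We use induction on $i+j$. Exchanging two adjacent, different factors changes $\mathbf Z\vg$ by a vector in the column span of $\mathbf Z'\vU$. Here $\mathbf Z'$ has fewer than $i$ copies of $\vX$ and fewer than $j$ copies of $\vY$. That span lies in $V_{i,j}(\vU)$ by induction, which proves the first claim. It also gives one inclusion in the second claim. The other inclusion follows by exchanging the roles of $\vX$ and $\vY$.
\end{proof}

\subsection{The Structure Lemma}

The next lemma replaces one generator by others at the cost of polynomial multiplications.

\begin{lmm}[Structure Lemma]\label{lmm:structure}
Let $\vG$ be a list of $k$ vectors that contains $\vU$. Let $\vv_0,\dots,\vv_{b-1}$ be fixed vectors with
\[
\vv_0\in V_{A,B}(\vG)\qquad\text{and}\qquad \vv_{j+1}-\vY\vv_j\in V_{A,1}(\vG).
\]
Then there is a linear map $P\mapsto\vec Q$ from $\cP(a,b)$ to $\cP(a+A,b+B-1)^k$, of size $O(k\,\cM((a+A)(b+B)))$, such that
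\[
\sum_jP_j(\vX)\vv_j=\vec Q\cdot\vG.
\]
In particular, taking $\vv_j=\vY^j\vg$ rewrites $P\cdot\vg$ in terms of $\vG$ for any fixed $\vg\in V_{A,B}(\vG)$.
\end{lmm}
\begin{proof}
Choose $\vec Z_0\in\cP(A,B)^k$ with $\vv_0=\vec Z_0\cdot\vG$. Suppose that $\vv_j=\vec Z_j\cdot\vG$, where $\vec Z_j$ has $x$-degree less than $A$. By the hypothesis and~\eqref{eq:comm}, there is $\vec c_{j+1}\in\cP(A,1)^k$ such that $\vec Z_{j+1}=y\vec Z_j+\vec c_{j+1}$ satisfies $\vv_{j+1}=\vec Z_{j+1}\cdot\vG$. Define
\[
\vec Z=\vec Z_0+\sum_{j=1}^{b-1}\vec c_j\,y^{-j},
\]
and let $[\,\cdot\,]_+$ delete the negative powers of $y$. Then $\vec Z_j=[y^j\vec Z]_+$ for every $j<b$. Hence we may take
\[
\vec Q=\sum_jP_j(x)\vec Z_j=[P\vec Z]_+.
\]
Since $\vec Z$ is fixed, this is $k$ multiplications by fixed bivariate polynomials.
\end{proof}

\section{Core Multiplication Algorithm}\label{sec:core}

Adapting a term from~\cite{NRS}, we call the pair $(\vX,\vY)$ \emph{balanced} if $V_{a,n/a}(\ve)=V$ for every power of two $a\le n$. For a balanced pair, the Structure Lemma is all that we need. Let $\vG=(\vU,\vu)$.

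\begin{algorithm}[ht]
\caption{\textsc{BalancedKrylovMult}}\label{alg:core}
\begin{algorithmic}[1]
\Require $f\in\F[y]$ of degree less than $N$
\Ensure the coordinates of $f(\vY)\vu$ in the basis $\ve,\vX\ve,\dots,\vX^{N-1}\ve$
\State Let $\vec F$ be $f$ in the entry for $\vu$ and $0$ elsewhere
\For{$b=n,n/2,\dots,4$, with $a=4n/b$}
\State Write $\vec F=\sum_{l<4}y^{lb/4}\vec F_l$ with $\vec F_l\in\cP(a,b/4)^{r+1}$
\State Rewrite each $\vec F_l\cdot(\vY^{lb/4}\vG)$ as $\vec Q_l\cdot\vG$ using Lemma~\ref{lmm:structure}
\State $\vec F\gets\sum_l\vec Q_l$
\EndFor
\State \Return the coordinates of $\vec F\cdot\vG$
\end{algorithmic}
\end{algorithm}

The last line uses an observation that we will need again. Let $\chi$ be the characteristic polynomial of $\vX$. For a fixed $\vg$, we can precompute polynomials $q_j$ with $\vY^j\vg=q_j(\vX)\ve$. Then for $F\in\cP(a,b)$,
\begin{equation}\label{eq:finish}
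F\cdot\vg=p(\vX)\ve,\qquad\text{where } p=\sum_{j<b}F_jq_j\bmod\chi .
\end{equation}
This computes $p$ in $O(b\,\cM(a+N))$ operations.

\begin{thm}\label{thm:core}
If $(\vX,\vY)$ is balanced, then $\kry(\vX,\ve)^{-1}\kry(\vY,\vu)$ has size $O(r^2\cM(N)\log N)$ for every $\vu$.
\end{thm}
\begin{proof}
At the start of each iteration of Algorithm~\ref{alg:core}, we have $\vec F\in\cP(a,b)^{r+1}$ and $\vec F\cdot\vG=f(\vY)\vu$. Indeed, every column of $\vY^{lb/4}\vG$ lies in $V=V_{a,b/4}(\vG)$, so Lemma~\ref{lmm:structure} applies and gives $\vec Q_l\in\cP(2a,b/2)^{r+1}$. An iteration uses the lemma $4(r+1)$ times, at cost $O(r\cM(N))$ each. After the loop the thickness is at most $2$, and~\eqref{eq:finish} costs $O(r\cM(N))$ in total.
\end{proof}

\section{The General Case}\label{sec:general}

We now drop the assumption that the pair is balanced.

\subsection{Hidden vectors}

\begin{defn}
A vector $\vv$ is \emph{$(a,b)$-hidden} if $\vW^T\vX^i\vY^j\vv=0$ for all $i<a$ and $j<b$. We denote the space of these vectors by $D_{a,b}$.
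\end{defn}

The polynomials that annihilate a hidden vector behave like a principal ideal.

\begin{lmm}\label{lmm:hidden}
Let $\vv$ be $(a,b)$-hidden.
\begin{enumerate}
\item[(i)] If $R\cdot\vv=0$ and $\deg_xR\le a$, then $(QR)\cdot\vv=0$ whenever $\deg_y(QR)\le b$.
\item[(ii)] Let $R_1,\dots,R_m$ be nonzero polynomials of bidegree at most $(a,\beta)$, where $2\beta<b$, and suppose $R_i\cdot\vv=0$ for all $i$. Let $R$ be their greatest common divisor in $\F(x)[y]$, scaled to a primitive polynomial. Then $R\cdot\vv=0$.
\end{enumerate}
\end{lmm}
\begin{proof}
(i) If $\deg_xF\le a$ and $\deg_yF<b$, then the right side of~\eqref{eq:comm} vanishes for $\vg=\vv$. Hence $(y^jR)\cdot\vv=\vY^j(R\cdot\vv)=0$ for $j+\deg_yR\le b$. Multiplying by powers of $x$ is always allowed.

(ii) Define an $\F(x)$-linear map $\mu:\F(x)[y]\to\F(x)$ by
\[
\mu(y^j)=\vw^T(x\vI-\vX)^{-1}\vY^j\vv=\sum_{i\ge0}(\vw^T\vX^i\vY^j\vv)\,x^{-i-1}.
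\]
For $F\in\F[x,y]$, the part of $\mu(F)$ with negative powers of $x$ is $\sum_i\vw^T\vX^i(F\cdot\vv)x^{-i-1}$. Since $\vw$ is cyclic for $\vX^T$, this part vanishes exactly when $F\cdot\vv=0$. Moreover $\mu(y^j)=O(x^{-a-1})$ for $j<b$, because $\vv$ is hidden. So if $\deg_xF\le a$ and $\deg_yF<b$, then $\mu(F)$ contains only negative powers.

Together with (i), this gives $\mu(y^jR_i)=0$ for all $j\le\beta$. Write $R=\sum_iQ_iR_i$ with $Q_i\in\F(x)[y]$. Reducing $Q_2,\dots,Q_m$ modulo $R_1$ and adjusting $Q_1$, we may assume that $\deg_yQ_i\le\beta$ for all $i$. Then $\mu(R)=0$, and hence $R\cdot\vv=0$.
\end{proof}

\subsection{A few generators span up to hidden vectors}

\begin{lmm}\label{lmm:split}
Suppose $|\F|>N+1$. For all $a,b\ge1$ there is a list $\vG$ of $O(r\log N)$ vectors, containing $\vU$, such that
\[
V=V_{a,2b}(\vG)+D_{a,b}.
\]
\end{lmm}
\begin{proof}
Write $F\circ\vz$ and $V^*_{a,b}$ for the analogues of $F\cdot\vg$ and $V_{a,b}$ for the transposed pair. By Lemma~\ref{lmm:words}, we have $D_{a,b}^\perp=V^*_{a,b}(\vW)$. We therefore need a list $\vG$ for which
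\[
\Lambda=V^*_{a,b}(\vW)\cap V_{a,2b}(\vG)^\perp
\]
is zero. Start with $\vG=\vU$. We show that adding one vector to $\vG$ multiplies $d=\dim\Lambda$ by at most $1-1/(3r+1)$. This proves the lemma. Note that by Lemma~\ref{lmm:words}, every element of $\Lambda$ is $(a,2b)$-hidden for the transposed pair.

\emph{Choice of the vector.} For $\vg\in V$, let $\phi_\vg$ map $F\in\cP(a,b)$ to the linear form $\vz\mapsto\vg^T(F\circ\vz)$ on $\Lambda$. Choose $\vg$ so that the rank $c$ of $\phi_\vg$ is maximal. Let $\cI=\ker\phi_\vg$, and let $\Lambda'\subseteq\Lambda$ be the common kernel of the forms in the image of $\phi_\vg$. Then $\cI$ has codimension $c$ and $\dim\Lambda'=d-c$. By Lemma~\ref{lmm:words}, adding $\vg$ to $\vG$ replaces $\Lambda$ by a subspace of $\Lambda'$. It suffices to show that $d-c\le3rc$. If $\cI=0$, this is clear, since $d\le rab=rc$. So assume $\cI\ne0$.

\emph{The polynomials in $\cI$ annihilate $\Lambda'$.} We use the maximal rank argument of Flanders~\cite{Fl}. Let $F\in\cI$ and $\vg_1\in V$. Suppose that $\phi_{\vg_1}(F)$ is not in the image of $\phi_\vg$. Choose $F^1,\dots,F^c$ with independent images under $\phi_\vg$. The forms
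\[
\phi_{\vg+\tau\vg_1}(F^1),\ \dots,\ \phi_{\vg+\tau\vg_1}(F^c),\ \phi_{\vg_1}(F)
\]
are independent for $\tau=0$, and hence for all but at most $c$ values of $\tau$. Since $\phi_{\vg+\tau\vg_1}(F)=\tau\phi_{\vg_1}(F)$, some $\phi_{\vg+\tau\vg_1}$ has rank greater than $c$, a contradiction. Thus $\phi_{\vg_1}(F)$ vanishes on $\Lambda'$ for every $\vg_1$. This means that $F\circ\vz=0$ for all $\vz\in\Lambda'$.

Let $R$ be the primitive greatest common divisor of $\cI$ in $\F(x)[y]$, of bidegree $(\alpha,\beta)$. Lemma~\ref{lmm:hidden}(ii) for the transposed pair gives $R\circ\vz=0$ for all $\vz\in\Lambda'$. By Gauss's lemma, every element of $\cI$ is a multiple of $R$ in $\F[x,y]$. Therefore
\[
c\ \ge\ ab-(a-\alpha)(b-\beta)\ \ge\ \max(a\beta,\,b\alpha).
\]

\emph{The kernel of $R$ is small.} By Lemma~\ref{lmm:words}, the map $\vz\mapsto R\circ\vz$ sends $V^*_{a,b}(\vW)$ into the space $V^*_{a+\alpha,b+\beta}(\vW)$. The target contains the source, so the kernel has dimension at most that of the cokernel.

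Let $x^{i_0}y^{j_0}$ be the lexicographically leading monomial of $R$. Take a column $\vw'$ of $\vW$, and $i<a$, $j<b$. By Lemma~\ref{lmm:words}, the image of $(x^iy^j)\circ\vw'$ is a nonzero multiple of $(x^{i+i_0}y^{j+j_0})\circ\vw'$, plus a combination of lexicographically smaller monomials of $\cP(a+\alpha,b+\beta)$ applied to columns of $\vW$. By induction along this order, the cokernel is spanned by the remaining monomials applied to $\vW$. Hence
\[
d-c\ \le\ r\big((a+\alpha)(b+\beta)-ab\big)=r(a\beta+b\alpha+\alpha\beta)\ \le\ 3rc.\qedhere
\]
\end{proof}

\subsection{Reshaping on a curve}

This subsection is purely commutative. The curves in it may be singular, reducible and nonreduced. We first construct the multipliers that cancel the poles of $y$. The facts (C1)--(C3) used in the proof are stated in Appendix~\ref{sec:known}.

\begin{lmm}\label{lmm:bezout}
Let $R$ be primitive of bidegree $(\alpha,\beta)$, with $\alpha\le a$ and $1\le\beta\le b$, and let $|\F|>2a\beta$. Suppose that every irreducible factor $p$ of $R$ satisfies $b\deg_xp\le a\deg_yp$. Then there are $s_1,s_2,t_1,t_2\in\F[x,y]$ such that:
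\begin{enumerate}
\item[(i)] $s_1t_1+s_2t_2\equiv1\pmod R$, and $t_1,t_2$ have bidegree at most $(2a,b)$;
\item[(ii)] if $F$ has bidegree at most $(d,b)$, then each $Fs_i$ is congruent modulo $R$ to a polynomial of bidegree at most $(d+2a,\beta-1)$.
\end{enumerate}
\end{lmm}
\begin{proof}
Let $C\subset\PP^1\times\PP^1$ be the curve defined by the bihomogenization of $R$. Sections of $\cO(i,j)$ are the polynomials of bidegree at most $(i,j)$. On the affine plane, sections of $\cO_C(i,j)$ restrict to elements of $\F[x,y]/(R)$, compatibly with products. Put
\[
\cL=\cO_C(2a,\ \beta-1-b).
\]

\emph{The bundle $\cL$ is globally generated.} We first show that $H^1(\cL(-1,0))=0$. This can be checked over the algebraic closure, where we write $R=p_1\cdots p_m$ with irreducible factors. The irreducible factors of an $\F$-irreducible polynomial are conjugate and have equal bidegrees. So each $p_l$ still satisfies the hypothesis.

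Filter $\cL(-1,0)$ by the ideals generated by the partial products of $p_1\cdots p_m$. The quotients are the bundles
\[
\cO_p(2a-1-\alpha',\ \beta-1-b-\beta')
\]
on the integral curves $p=p_l$, where $(\alpha',\beta')$ is the bidegree of $p_1\cdots p_{l-1}$. Let $(\alpha_p,\beta_p)$ be the bidegree of $p$. We have $\alpha'+\alpha_p\le a$ and $\beta'+\beta_p\le\beta$. So the degree of this bundle exceeds that of the dualizing sheaf by
\[
(2a+1-\alpha'-\alpha_p)\beta_p+(\beta+1-b-\beta'-\beta_p)\alpha_p\ \ge\ (a+1)\beta_p-(b-1)\alpha_p\ >\ 0.
\]
By (C2), every quotient has vanishing $H^1$, and therefore so does $\cL(-1,0)$.

Since $R$ is primitive, the projection $\pi$ from $C$ to the $x$-line is finite. By (C3), the sheaf $\pi_*\cL$ is globally generated. Since $\pi^*\pi_*\cL\to\cL$ is surjective, $\cL$ is globally generated as well.

\emph{Two sections suffice.} Choose a section $s_1$ of $\cL$ that is not identically zero on any reduced component of $C$. It vanishes at no more than $2a\beta$ points. Choose $s_2$ that is nonzero at all of them. Each choice has to avoid at most $2a\beta<|\F|$ proper subspaces, so it is possible.

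\emph{The identities.} As $s_1,s_2$ have no common zero, the sequence $0\to\cL^{-1}\to\cO_C^2\to\cL\to0$ is exact. Tensor it with $\cO_C(2a,b)$. The left term becomes $\cO_C(0,2b-\beta+1)$. Its $H^1$ vanishes, because $H^1(\cO(0,2b-\beta+1))=0$ and $H^2(\cO(-\alpha,2b-2\beta+1))=0$ by (C1). Hence the section $1$ of $\cO_C(4a,\beta-1)$ equals $s_1t_1+s_2t_2$ for some sections $t_i$ of $\cO_C(2a,b)$. These lift to polynomials of bidegree at most $(2a,b)$, since $H^1(\cO(2a-\alpha,b-\beta))=0$. This proves (i).

In (ii), the product $Fs_i$ is a section of $\cO_C(d+2a,\beta-1)$. It lifts to a polynomial because $H^1(\cO(d+2a-\alpha,-1))=0$.
\end{proof}

We will compute the products $Fs_i$ by evaluation. The next lemma adapts the amortized multipoint evaluation of van der Hoeven and Lecerf~\cite{HL}. We include a proof because we need it for points with multiplicities.

\begin{lmm}\label{lmm:eval}
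Let $\deg_yR=\beta\ge1$. Let $\Xi\subset\F$ be a nonempty set on which the leading $y$-coefficient of $R$ does not vanish. If $ab\le m$ and $|\Xi|\beta\le m$, then the natural map
\[
\cP(a,b)\ \longrightarrow\ \prod_{\xi\in\Xi}\F[y]/(R(\xi,y))
\]
has size $\tO(m)$.
\end{lmm}
\begin{proof}
Let $\cH_h$ be the span of the monomials $x^iy^j$ with $(i+1)(j+1)\le h$. It has dimension $O(h\log h)$. We first prove the following claim.
\begin{quote}
If $h$ is a power of two and $I\subseteq\F[x,y]$ is an ideal of codimension at most $h/64$, then there is a linear map $\cH_h\to\cH_{h/2}$ of size $\tO(h)$ that preserves classes modulo $I$.
\end{quote}
The monomials of $\cH_h$ are covered by the $O(\log h)$ spaces $\cP(A,B)$ in which $A,B$ are powers of two and $AB=4h$. So it suffices to treat $F$ in one such space, and by symmetry we assume $A\ge B$. There are more than $AB/256=h/64$ monomials of bidegree at most $(A/16,B/16)$. Hence $I$ contains a nonzero polynomial $E$ of bidegree at most $(A/16,B/16)$.

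Order monomials by the weight $i/A+j/B$, breaking ties by $j$, and divide $F$ by $E$. Only monomials of weight less than $2$ occur, so they have $i<2A$ and $j<2B$. A monomial of the remainder is not divisible by the leading monomial of $E$. It therefore has $i+1\le A/16$ or $j+1\le B/16$. Thus $(i+1)(j+1)\le AB/8=h/2$.

For the cost, encode $x^iy^j$ by the integer $2B(i+jA/B)+j$. This encoding is additive. On monomials of weight less than $2$ it is injective, preserves the order, and takes values in a range of length $O(h)$. The coefficients of the quotient then solve a triangular Toeplitz system restricted to a fixed set of positions. We solve the upper half recursively, subtract its contribution with one polynomial multiplication, and solve the lower half (compare~\cite{vdH}). This costs $O(\cM(h)\log h)$ and proves the claim.

Now let $\beta'$ be the least power of two with $\beta'\ge\beta$, and let $\ell$ be minimal with $2^\ell\beta\ge m$. The input lies in $\cH_h$ for $h=64\cdot2^\ell\beta'$, and $|\Xi|\le2^\ell$. The ideal of polynomials that map to zero has codimension at most $h/64$. Apply the claim to this ideal, and recurse on the two halves of $\Xi$ with $h/2$ in place of $h$. For a single point $\xi$, substitute $x=\xi$ and divide by $R(\xi,y)$. Each of the $O(\log m)$ levels costs $\tO(m)$.
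\end{proof}

\begin{lmm}\label{lmm:curve}
Let $b$ be a power of two and $|\F|>32ab$. Let $R$ be primitive of bidegree $(\alpha,\beta)$, with $\alpha\le a$ and $1\le\beta\le b$. Then there are at most $2(\log_2b+1)$ triples $(A_\nu,B_\nu,E_\nu)$, where $E_\nu\in\F[x,y]$ and
\[
B_\nu\le\beta,\qquad A_\nu B_\nu\le14(a\beta+b\alpha),\qquad\deg_xE_\nu<A_\nu,
\]
with the following property. A linear circuit of size $\tO(ab)$ maps each $F\in\cP(a,b)$ to polynomials $P_\nu\in\cP(A_\nu,B_\nu)$ such that $F-\sum_\nu P_\nu E_\nu$ is a multiple of $R$ of $y$-degree at most $b+\beta$.
\end{lmm}
\begin{proof}
Put $a_k=2^ka$. Assign each irreducible factor $p$ of $R$ to the least $k\ge0$ for which $b\deg_xp\le a_k\deg_yp$. Then $k\le\log_2b$. Let $R_k$ be the product of the factors in class $k$, with multiplicities, and let $\beta_k=\deg_yR_k$. The minimality of $k$ gives
\[
a_k\beta_k\le2(a\beta+b\alpha)\le4ab.
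\]
Put $\Pi_k=R_0\cdots R_{k-1}$. For each nonempty class, apply Lemma~\ref{lmm:bezout} to $R_k$, with $a_k$ in place of $a$, and call the results $s_{k,i}$ and $t_{k,i}$.

\emph{The decomposition.} We define polynomials $F^{(k)}$ of bidegree at most $(4a_k,b)$, starting with $F^{(0)}=F$. If class $k$ is empty, let $F^{(k+1)}=F^{(k)}$. Otherwise, let $P_{k,i}$ be the polynomial of bidegree at most $(6a_k,\beta_k-1)$ that is congruent to $F^{(k)}s_{k,i}$ modulo $R_k$. By Lemma~\ref{lmm:bezout}(i), we can write
\[
F^{(k)}=P_{k,1}t_{k,1}+P_{k,2}t_{k,2}+R_kF^{(k+1)}.
\]
The first three terms have bidegree at most $(8a_k,b+\beta_k-1)$. Hence $F^{(k+1)}$ has bidegree at most $(4a_{k+1},b)$, as required. Summing these identities gives
\begin{equation}\label{eq:tri}
\Pi_kF^{(k)}=F-\sum_{l<k}\ \sum_{i=1,2}P_{l,i}\,\Pi_lt_{l,i}.
\end{equation}
After the last class, the left side is a multiple of $R$ of $y$-degree at most $b+\beta$. So the triples $(7a_k,\beta_k,\Pi_kt_{k,i})$ have the stated properties. Here we use $\deg_x(\Pi_kt_{k,i})\le\alpha+2a_k<7a_k$.

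\emph{The circuit.} We compute the $P_{k,i}$ in order of increasing $k$, without ever forming $F^{(k)}$. Choose a set $\Xi_k$ of $7a_k\le28ab$ points. They should avoid the roots of the leading $y$-coefficient of $R_k$ and of the resultant $\mathrm{Res}_y(\Pi_k,R_k)$. The resultant is nonzero because $\Pi_k$ and $R_k$ are coprime, and there are at most $3ab$ roots to avoid. Then $\Pi_k$ is invertible in the algebra
\[
\mathcal B_k=\prod_{\xi\in\Xi_k}\F[y]/(R_k(\xi,y)),
\]
which has dimension at most $28ab$.

Lemma~\ref{lmm:eval} maps $F$ and all earlier $P_{l,i}$ into $\mathcal B_k$ with $\tO(ab)$ gates. By~\eqref{eq:tri}, the image of $F^{(k)}s_{k,i}$ is a combination of these images with fixed coefficients in $\mathcal B_k$. Since $\deg_yP_{k,i}<\beta_k$, this image is exactly the list of the polynomials $P_{k,i}(\xi,y)$. Interpolation in $x$ recovers $P_{k,i}$. Each class costs $\tO(ab)$.
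\end{proof}

\subsection{The algorithm and its runtime}

\begin{proof}[Proof of Theorem~\ref{thm:basis}]
Let $\lambda\ge128$ be a power of two with $\log\lambda=\Theta(\sqrt{\log N\log\log N})$, and put $\cA=\lambda^2n$. We may assume $|\F|>32\cA$. Otherwise we work in an extension of degree $O(\log N)$, and simulating the circuit over $\F$ costs a factor $O(\log^2N)$.

The circuit has a \emph{stage} for each power of two $b\le n$. Put $a=\cA/b$. Stage $b$ has a fixed list of generators, and it holds a polynomial $F_\vg\in\cP(a,b)$ for each generator $\vg$. Contributions sent to the same generator at the same stage are added. Initially, stage $n$ holds $f(y)$ on the generator $\vu$, and all other polynomials are zero. We process the stages in decreasing order of $b$, preserving the total of the vectors $F_\vg\cdot\vg$.

If $b<\lambda$, we add each $F_\vg\cdot\vg$ to the output using~\eqref{eq:finish}. This costs $\tO(\cA)$ per generator.

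Suppose now that $b\ge\lambda$, and put $b_0=b/16$. By Lemma~\ref{lmm:split}, there is a list $\vG_b$ of $O(r\log N)$ vectors with
\[
V=V_{a,4b_0}(\vG_b)+D_{a,2b_0}.
\]
Cut each $F_\vg$ into $16$ slices $F\in\cP(a,b_0)$, attached to the generators $\vY^{lb_0}\vg$ for $l<16$. For each slice, fix a decomposition $\vY^{lb_0}\vg=\vg'+\vg''$ with $\vg'\in V_{a,4b_0}(\vG_b)$ and $\vg''\in D_{a,2b_0}$.

\emph{The spanned part.} Lemma~\ref{lmm:structure} rewrites $F\cdot\vg'$ on the generators $\vG_b$, with polynomials in $\cP(2a,5b_0)\subseteq\cP(2a,b/2)$. We send these to stage $b/2$.

\emph{The hidden part.} Assume $\vg''\ne0$. There are more than $\cA/\lambda^2\ge N$ monomials of bidegree at most $(a/\lambda,b/\lambda)$. So some nonzero polynomial $R$ of such a bidegree $(\alpha,\beta)$ satisfies $R\cdot\vg''=0$. By Lemma~\ref{lmm:hidden}(ii) we may take $R$ to be primitive. Then $\beta\ge1$, since $\vg''\ne0$.

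Apply Lemma~\ref{lmm:curve} to $R$ and $F\in\cP(a,b_0)$. Since $b_0+\beta\le2b_0$, Lemma~\ref{lmm:hidden}(i) gives
\[
F\cdot\vg''=\sum_\nu(P_\nu E_\nu)\cdot\vg''.
\]
Fix $\nu$, and put $\vv_j=(y^jE_\nu)\cdot\vg''$. Then
\[
(P_\nu E_\nu)\cdot\vg''=\sum_j(P_\nu)_j(\vX)\,\vv_j,
\]
and~\eqref{eq:comm} shows that $\vv_{j+1}-\vY\vv_j\in V_{A_\nu,1}(\vU)$. Lemma~\ref{lmm:structure} therefore rewrites this vector on the generators $(\vv_0,\vU)$, with polynomials in $\cP(2A_\nu,B_\nu)$.

Let $b'$ be the least power of two with $b'\ge B_\nu$. Then $b'\le b/\lambda$, and
\[
2A_\nu b'\ \le\ 4A_\nu B_\nu\ \le\ 56(a\beta+b_0\alpha)\ \le\ 112\,\cA/\lambda\ \le\ \cA.
\]
So these polynomials fit in stage $b'$, and we send them there. We call the new generator $\vv_0$ a \emph{child} of $\vg$.

\emph{Size.} All generators and decompositions are independent of $f$, so the construction is a linear circuit. Processing one generator costs $\tO(r\cA)$ gates. The generators that are not children are $\vu$, the columns of $\vU$ at each stage, and the columns of the lists $\vG_b$. There are $O(r\log^2N)$ of them. Each generator has at most $q=32\log_2n$ children, and a child's stage is smaller than its parent's by a factor of at least $\lambda$. A chain of children thus has length at most $\log_\lambda n$. The total size is
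\[
\tO(r^2\lambda^2N)\cdot q^{\log_\lambda n}=r^2N\cdot2^{O(\sqrt{\log N\log\log N})}.\qedhere
\]
\end{proof}

\subsection{Pre-processing time}\label{sec:pre}

The proof is effective. All polynomials in it have polynomially many coefficients, and every constant of the circuit comes from one of three kinds of step.

\emph{Linear algebra.} This gives the decompositions $\vg'+\vg''$, the annihilators $R$, the Laurent polynomials of Lemma~\ref{lmm:structure}, and the divisors $E$ of Lemma~\ref{lmm:eval}. It also covers Lemma~\ref{lmm:bezout}. The sections of $\cL$ are the polynomials $s\in\cP(2a+1,\beta)$ for which $y^bs$ is congruent modulo $R$ to an element of the same space. Given $s_1,s_2$, the $t_i$ solve a linear system.

\emph{Random choices.} The cyclic vectors, the vector $\vg$ in Lemma~\ref{lmm:split}, the sections $s_1,s_2$, and the sets $\Xi_k$ only have to avoid hypersurfaces of polynomial degree. Sampling from a set of polynomial size succeeds with high probability.

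\emph{Factorization.} Lemma~\ref{lmm:curve} groups the irreducible factors of $R$.

The circuit can therefore be built with polynomially many field operations and bivariate factorizations. Over a finite field, this is a randomized polynomial-time algorithm. For balanced pairs, no factorization is needed.

\section{Displacement Rank and Inverses}\label{sec:dr}

We first record that Krylov efficiency gives a fast change of basis to companion form.

\begin{lmm}\label{lmm:companion}
Let $\vu$ be cyclic for $\vM$, and put $\vP=\kry(\vM,\vu)$. Then $\vP^{-1}\vM\vP$ is a companion matrix, and both $\vP$ and $\vP^{-1}$ have size $O(\K(\vM)+\cM(N))$.
\end{lmm}
\begin{proof}
In the basis $\vP$, the matrix $\vM$ is multiplication by the variable modulo its characteristic polynomial. Let $\vz$ be cyclic for $\vM^T$. The matrix $\vH=\kry(\vM^T,\vz)^T\vP$ has entries $\vz^T\vM^{i+j}\vu$, so it is an invertible Hankel matrix. Hence $\vP^{-1}=\vH^{-1}\kry(\vM^T,\vz)^T$, and $\vH^{-1}$ has size $O(\cM(N))$.
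\end{proof}

The next reduction is classical in substance (compare~\cite{DGPRR,BJMS,TGDRR}).

\begin{lmm}\label{lmm:dr}
Let $\vL,\vR$ have no common eigenvalue, or let both be nonderogatory. If $\rank(\vL\vA-\vA\vR)\le r$ with $r\ge1$, then $\vA$ has size $O(r(\K(\vL)+\K(\vR)+\cM(N)))$. The same holds for $\vA^{-1}$ if it exists.
\end{lmm}
\begin{proof}
Write $\vL\vA-\vA\vR=\sum_{l<r}\mathbf c_l\mathbf d_l^T$, and let $\chi=\sum_k\chi_kx^k$ be the characteristic polynomial of $\vR$. Telescoping gives
\[
\chi(\vL)\vA=\chi(\vL)\vA-\vA\chi(\vR)=\sum_l\sum_{i,j}\chi_{i+j+1}\,\vL^i\mathbf c_l\mathbf d_l^T\vR^j.
\]
If there is no common eigenvalue, then $\chi(\vL)$ is invertible. With the Hankel matrix $\vH=(\chi_{i+j+1})$, we get
\[
\vA=\sum_l\kry(\vL,\chi(\vL)^{-1}\mathbf c_l)\ \vH\ \kry(\vR^T,\mathbf d_l)^T.
\]

If both operators are nonderogatory, let $\vP_\vL,\vP_\vR$ be as in Lemma~\ref{lmm:companion}, and put $\vB=\vP_\vL^{-1}\vA\vP_\vR$. A companion matrix differs from $\vS$ in one column, so $\rank(\vS\vB-\vB\vS)\le r+2$. Thus $\vB$ has size $O(r\cM(N))$.

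Finally, $\vR\vA^{-1}-\vA^{-1}\vL=\vA^{-1}(\vA\vR-\vL\vA)\vA^{-1}$. So the same arguments apply to $\vA^{-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dr}]
A matrix of level $0$ has $\K=\tO(N)$ by~\cite{DGPRR}. By Theorem~\ref{thm:main} and induction, a matrix of level $\ell$ has $\K\le(\ell+1)t^2N^{1+o(1)}$. Now apply Lemma~\ref{lmm:dr}.
\end{proof}

Krylov efficiency is also necessary for a displacement operator. The matrix $\kry(\vM,\vu)$ has displacement rank at most one with respect to $(\vM,\vS)$, and $\kry(\vM^T,\vu)^T$ has displacement rank at most one with respect to $(\vS^T,\vM)$. So if all such matrices have small circuits, then $\K(\vM)$ is small.

\section{Other Applications: Functions and Eigenvectors}\label{sec:other}

\begin{lmm}\label{lmm:functions}
If $\vM$ has $k$ invariant factors, then $f(\vM)$ has size $O(k(\K(\vM)+\cM(N)))$ for every polynomial $f$. If $\vM$ has $N$ distinct eigenvalues in $\F$, then its eigenvector matrix and the inverse of that matrix have size $O(\K(\vM)+\cM(N)\log N)$.
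\end{lmm}
\begin{proof}
For $k=1$, Lemma~\ref{lmm:companion} gives $f(\vM)=\vP f(\vC)\vP^{-1}$, where $\vC$ is the companion matrix. Here $f(\vC)$ is multiplication by $f$ modulo the characteristic polynomial.

For general $k$, split $\F^N$ into $k$ cyclic subspaces. For each of them, choose a cyclic vector $\vu$, and a functional $\vz$ that is cyclic on this subspace and vanishes on the others. The proof of Lemma~\ref{lmm:companion}, with the Krylov matrices truncated to the dimension of the subspace, computes the coordinates of the projection onto it. Apply the case $k=1$ to each subspace and add the results.

With distinct eigenvalues, $\vC$ is diagonalized by the Vandermonde matrix $\mathbf V$ on the eigenvalues. Then $\vP\mathbf V^{-1}$ is an eigenvector matrix of $\vM$, and any other one differs from it by scaling and permuting columns.
\end{proof}

For nonderogatory $\vM$, this proof gives a little more. Only the middle factor of $\vP f(\vC)\vP^{-1}$ depends on $f$. After pre-processing $\vM$ alone, we can therefore compute $f(\vM)\vv$ when both $\vv$ and the polynomial $f$, of degree less than $N$, arrive online. This is Krylov efficiency in the exact form defined in~\cite{DGPRR}.

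\begin{proof}[Proof of Theorem~\ref{thm:toeplitz}]
If $\vT$ is Toeplitz, then $\vS\vT-\vT\vS$ is supported on the first row and last column, so it has rank at most $2$. The matrix $\vS$ is nonderogatory. Its Krylov matrices and those of $\vS^T$ are Toeplitz or Hankel, so $\K(\vS)=O(\cM(N))$.

If $\vT$ is Toeplitz-plus-Hankel, then its commutator with $\vS+\vS^T$ is supported on the first and last rows and columns. It has rank at most $4$. The matrix $\vS+\vS^T$ is nonderogatory and $1$-quasiseparable, so $\K(\vS+\vS^T)=\tO(N)$. The three claims now follow from Theorem~\ref{thm:main} and Lemma~\ref{lmm:functions}.

For the generic bound, take $\vX=\vS$ and let $\ve$ be the first unit vector. Fix a power of two $a\le n$. For the Toeplitz matrix $\vT=\vS^a$, the vectors $\vS^i\vT^j\ve$ with $i<a$ and $j<n/a$ include all unit vectors. So some $N\times N$ minor of this family is a nonzero polynomial in the entries of a Toeplitz matrix $\vT$. Multiply these polynomials over all $a$, for both $\vT$ and $\vT^T$. Outside the zero set of the product, the pairs $(\vS,\vT)$ and $(\vS,\vT^T)$ are balanced. Theorem~\ref{thm:core} then gives $\K(\vT)=O(\cM(N)\log N)$, and Lemma~\ref{lmm:functions} gives the rest.
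\end{proof}

\appendix
\section{Related Work and Known Results}\label{sec:related}

\paragraph{Krylov matrices of structured matrices.} The notion of Krylov efficiency is from~\cite{DGPRR}. Thomas et al.~\cite{TGDRR} used it to learn displacement operators in neural networks. For Toeplitz matrices, we know of no earlier exact bound below $N^{3/2}$, even with pre-processing.

The two uncited entries of Table~\ref{tab:res} come from standard methods. Baby steps and giant steps~\cite{BK}, with $\sqrt N$ precomputed vectors, give $\tO(N^{(\omega+1)/2})$ for any matrix with near-linear multiplication. Rectangular matrix multiplication improves this, but not below $N^{3/2}$. For generic Toeplitz matrices, structured block projections~\cite{EGGSV,KPSV} trade a reduction modulo an $m\times m$ polynomial matrix against $N/m$ products by $\vT$. This gives $\tO(N^{3/2})$. Karpman, Pernet, Signargout and Villard~\cite{KPSV} use such projections to compute characteristic polynomials of generic Toeplitz-like matrices in subquadratic time, without pre-processing.

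\paragraph{The commuting case.} When $\vX$ and $\vY$ commute, Theorem~\ref{thm:basis} is a statement about modular composition with pre-processing. Neiger, Rosenkilde and Solomatov~\cite{NRS} solved this for generic inputs by reshaping. Section~\ref{sec:core} is their method combined with our Structure Lemma. Van der Hoeven and Lecerf~\cite{HL} removed genericity from the related problem of bivariate multipoint evaluation. Their recursion splits the set of points, which has no direct analogue for a noncommuting pair. We use it only inside Lemma~\ref{lmm:eval}. Without pre-processing, the best published algebraic bound for modular composition is $\tO(N^{(\omega+3)/4})$, for generic inputs~\cite{NSSV}.

\paragraph{Numerical methods.} Over $\mathbb C$, Toeplitz-like matrices can be approximated by rank-structured ones after a Fourier transform~\cite{BKW}. There are fast approximate methods for Hermitian eigendecompositions~\cite{OX} and for particular functions such as the exponential~\cite{KL}. They rely on analytic estimates and give no exact circuits. Subspaces generated by matrices with low-rank commutators, as in Lemma~\ref{lmm:words}, appear in the work of Jarlebring, Mele, Palitta and Ringh~\cite{JMPR} on Sylvester equations.

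\subsection{Known Results}\label{sec:known}

Over every field, $\cM(N)=O(N\log N\log\log N)$~\cite{CK}. Multiplication by a fixed polynomial and reduction modulo a fixed univariate polynomial have linear circuits of size $O(\cM(N))$. Bivariate products reduce to univariate ones by Kronecker substitution. Evaluation and interpolation at fixed points have size $O(\cM(N)\log N)$~\cite{GG}. By the transposition principle, $\size(\vA^T)=O(\size(\vA)+N)$~\cite{BCS}.

If $\rank(\vS\vB-\vB\vS)\le\rho$, then $\vB-\vS\vB\vS^T$ has rank at most $\rho+1$. So $\vB$ is a sum of $\rho+1$ products of two triangular Toeplitz matrices~\cite{KKM}, and it has size $O((\rho+1)\cM(N))$. This covers invertible Toeplitz and Hankel matrices and their inverses, after reversing the columns in the Hankel case.

A matrix is $t$-quasiseparable if every submatrix strictly above or strictly below the diagonal has rank at most $t$. For constant $t$, such matrices have $\K=\tO(N)$, by the resolvent algorithm of~\cite{DGPRR}.

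We use three standard facts about sheaf cohomology~\cite{Har,Mum}.
\begin{itemize}
\item[(C1)] On $\PP^1\times\PP^1$, we have $H^1(\cO(i,j))=0$ if $i,j\ge-1$ or if $j=-1$. We have $H^2(\cO(i,j))=0$ if $j\ge-1$.
\item[(C2)] On an integral curve $p=0$ of bidegree $(\alpha,\beta)$ in $\PP^1\times\PP^1$, over an algebraically closed field, $\cO_p(i,j)$ has degree $i\beta+j\alpha$. The dualizing sheaf is $\cO_p(\alpha-2,\beta-2)$. A line bundle of larger degree than the dualizing sheaf has $H^1=0$.
\item[(C3)] A coherent sheaf $\mathcal F$ on $\PP^1$ with $H^1(\mathcal F(-1))=0$ is globally generated.
\end{itemize}
The last step in the proof of Lemma~\ref{lmm:bezout} is Castelnuovo's base-point-free pencil trick.

\end{document}
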